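\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\def\A{\mathcal{A}_W^*}
\def\G{\mathcal{G}}
\def\Z{\mathbb{Z}}
\def\eps{\varepsilon}

\begin{document}

\title{Nearly optimal group embeddings of\\ spherical latin trades}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Every spherical latin trade is known to embed in a finite abelian group.
We show that, for a trade of size $t$, a group of order at most
$1.388^{\,t-1}$ suffices. The best previous base was $6^{1/5}=1.4309\ldots$.
The proof bounds the determinant of a directed Laplacian by building up a
circulation one face at a time.

In the other direction, we construct spherical latin trades that embed in
no abelian group of order less than $(\beta-o(1))^t$, where
$\beta=1.38135\ldots$ is the Mahler measure of $1+x+y$. The optimal base in
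the embedding theorem is thus determined to within half a per cent.
\end{abstract}

\section{Introduction}

A latin trade is a part of a latin square that can be exchanged for a
disjoint mate to give another latin square. Spherical trades are those that
come from face 2-coloured triangulations of the sphere. Cavenagh and
Wanless \cite{CW}, and independently Dr\'apal, H\"am\"al\"ainen and Kala
\cite{DHK}, proved that every spherical trade $W$ embeds in a finite abelian
group. In fact $W$ embeds in its \emph{canonical group} $\A$. This paper
asks how large a group is needed, in terms of the size $t$ of $W$.

The bound on $|\A|$ in \cite{CW} has exponential base $6^{1/3}$. Earlier
work of Dr\'apal and Kepka \cite{DK} gives $e^{1/e}<1.445$, and McCourt
\cite{McC} reduced this to $6^{1/5}<1.431$. Lower bounds on the growth rate
of the largest canonical group were given by Blackburn and McCourt
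\cite{BM} ($1.201$), Grubman and Wanless \cite{GW} ($1.329$) and McCourt
\cite{McC} ($1.384$). We use none of these lower bounds. They do not by
themselves limit the embedding theorem, because a trade may embed in a
proper quotient of $\A$. Minimal embeddings were studied in \cite{GW}.

Our first result applies to every embedding, and its base exceeds even the
one obtained in \cite{GW} for canonical groups. Let
\[
\beta=\exp\int_0^1\!\!\int_0^1
\log\big|1+e^{2\pi ix}+e^{2\pi iy}\big|\,dx\,dy=1.38135\ldots,
\]
a constant evaluated by Smyth \cite{Sm}.

\begin{theorem}\label{t:lower}
Let $0<\eps<1/3$. For every sufficiently large $t$ there is a spherical
latin trade of size $t$ that embeds in no abelian group of order less than
$(\beta-\eps)^t$.
\end{theorem}

The main result comes close to matching this.

\begin{theorem}\label{t:main}
Every spherical latin trade $W$ of size $t$ embeds in an abelian group of
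order at most $1.388^{\,t-1}$. Indeed, $|\A|\le1.388^{\,t-1}$.
\end{theorem}

Note that $1.388/\beta<1.005$. We have not been able to close the remaining
gap, so the exact base is still open. Theorem~\ref{t:lower} is proved in
\S\ref{s:lower} and Theorem~\ref{t:main} in \S\ref{s:main}. Logarithms are
natural throughout.

\section{Definitions}\label{s:def}

By \cite{CL}, a \emph{spherical latin bitrade} $(W,B)$ of \emph{size} $t$
may be identified with a triangulation $\G$ of the sphere whose graph is
simple and whose faces are properly coloured, with $t$ white and $t$ black.
The set $V$ of $t+2$ vertices splits into rows $R$, columns $C$ and symbols
$S$, and each face has one vertex of each kind. The set $W$ of white faces
is a \emph{spherical latin trade}. Let $d_v\ge2$ be the number of white
faces at $v$. The $d_v$ sum to $t$ over each of $R$, $C$ and $S$.

For an abelian group $\Gamma$, a map $\phi:V\to\Gamma$ and a triangle $T$,
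let $\phi(T)$ be the sum of $\phi$ over the vertices of $T$. We call $\phi$
an \emph{embedding} of $W$ if it is injective on each of $R$, $C$, $S$ and
$\phi(T)=0$ for all $T\in W$. Negating $\phi$ on $S$ then gives a copy of
$W$ in the Cayley table of $\Gamma$.

Take the incidence matrix of vertices and white faces, and delete one white
face together with its three vertices. The resulting square matrix $M^*$
presents $\A$. It is shown in \cite{CW} that $\A$ is finite, that it does
not depend on the deleted face, and that $W$ embeds in it. We write
$\tau=\tau(\G)=|\A|=|\det M^*|$.

\subsection{The three digraphs}

Following Tutte \cite{Tu}, define a digraph $D_R$ on $R$. Each edge $cs$ of
$\G$ with $c\in C$ and $s\in S$ lies in a black face $\{r,c,s\}$ and a white
face $\{r',c,s\}$. It gives an arc $e$ from $r$ to $r'$, and we call these
two faces $b_e$ and $w_e$.

The digraph $D_R$ is plane and strongly connected. It has $t$ arcs, and $r$
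has in-degree and out-degree $d_r$. Its faces correspond to the vertices
$v\in C\cup S$, and the face of $v$ is a directed cycle of length $d_v$. Each
arc lies in two faces. Since $\G$ is simple, two faces share at most one
arc. The digraphs $D_C$ and $D_S$ are defined in the same way.

Let $L$ be the Laplacian of $D_R$, so that
$(Lf)(r)=\sum_{r\to r'}(f(r)-f(r'))$. Let $L'$ be $L$ with the row and
column of a root $r_0$ deleted. We use two known facts; see \cite{Tu,BM}
and \cite[\S2]{McC}.

\begin{lemma}\label{l:known}
{\rm(i)} For any root, $\tau=\det L'$. The same holds for $D_C$ and $D_S$.

{\rm(ii)} Let $D$ be a connected plane digraph whose faces are all directed
cycles. If its underlying graph has no loop, cut vertex or $2$-edge-cut, then
$D$ is the digraph $D_R$ of a spherical latin bitrade.
\end{lemma}

\subsection{Gluing}

Let $\G$ and $\G'$ be bitrades of sizes $t$ and $t'$. Remove a black face
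from $\G$ and a white face from $\G'$, and identify the two boundaries, row
with row, column with column and symbol with symbol. We say that $\G'$ has
been \emph{glued into} that black face. Insertions of this kind already
appear in \cite{CW}.

\begin{lemma}\label{l:glue}
The result is a spherical bitrade of size $t+t'-1$ that contains every white
face of $\G$. Its canonical group has order $\tau(\G)\tau(\G')$.
\end{lemma}

\begin{proof}
The two graphs meet only in a triangle, so their union is simple. The faces
are properly coloured across the seam. If we form $M^*$ by deleting a white
face of $\G$, then $M^*$ is block triangular, and its diagonal blocks are
matrices $M^*$ for $\G$ and for $\G'$.
\end{proof}

\section{Trades with no small embedding}\label{s:lower}

We will glue many copies of one bitrade into a chain, so that each copy
multiplies the order of some group element by a large factor. The first
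lemma describes what one copy does.

\begin{lemma}\label{l:transfer}
Suppose that $D_R$ has arcs $e:u\to r_0$ and $e':r_0\to u$. Put
$T_\circ=w_e$ and $T_\bullet=b_{e'}$, and let $a$ be the principal minor of
$L'$ obtained by deleting $u$. If $\phi:V\to\Gamma$ sums to zero on every
white face other than $T_\circ$, then
\[\tau\,\phi(T_\bullet)=a\,\phi(T_\circ).\]
\end{lemma}

\begin{proof}
Every arc $h:r\to r'$ satisfies $\phi(r)-\phi(r')=\phi(b_h)-\phi(w_h)$. Each
edge of $\G$ at $r$ lies in one face of each colour, so the black faces at
$r$ and the white faces at $r$ have the same total. Hence
\[
(L\phi)(r)=\sum_{h\text{ into }r}\phi(w_h)-\sum_{h\text{ out of }r}\phi(w_h).
\]
Put $f=\phi-\phi(r_0)$ on $R\setminus\{r_0\}$. Then $L'f$ equals
$-\phi(T_\circ)$ at $u$ and vanishes elsewhere. Multiplying by the adjugate
of $L'$ gives $\tau f(u)=-a\,\phi(T_\circ)$. Finally
$\phi(T_\bullet)=-f(u)$, since $w_{e'}\ne T_\circ$.
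\end{proof}

We need $\tau$ to be large and $\gcd(\tau,a)$ to be small. The
\emph{content} of an integer vector or polynomial is the greatest common
divisor of its entries or coefficients.

\begin{lemma}\label{l:sieve}
Let $X,Y$ be linearly independent integer vectors with entries of absolute
value at most $H$, and let $g$ be the greatest common divisor of all their
entries. For each positive integer $K$ there is $k\in\{1,\dots,K\}$ such that
$X+kY$ has content at most $gK^K(2H^2)^{1/K}$.
\end{lemma}

\begin{proof}
We may assume that $g=1$. Let $h_k$ be the content of $X+kY$. It divides
every $2\times2$ minor of $(X\;Y)$, and some such minor is non-zero. Also
$\gcd(h_k,h_{k'})$ divides both $(k-k')X$ and $(k-k')Y$, so it divides
$k-k'$. Therefore
\[
h_1\cdots h_K\le\operatorname{lcm}(h_1,\dots,h_K)
\prod_{k<k'}\gcd(h_k,h_{k'})\le2H^2K^{K^2}.\qedhere
\]
\end{proof}

\begin{lemma}\label{l:block}
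For $0<\eps<1/3$ there is a spherical bitrade, of size $t_0$ say, that
satisfies the hypothesis of Lemma~\ref{l:transfer} and has
$\tau/\gcd(\tau,a)\ge(\beta-\eps)^{t_0}$.
\end{lemma}

\begin{proof}
\emph{The digraph.} Fix $n\ge3$, put $p=\binom{2n}{n}$ and let $\ell>p+1$.
Take vertices $(i,j)$ with $1\le i\le\ell$ and $j\in\Z_n$, and call $i$ the
\emph{layer}. Include all arcs of the forms
\[
(i,j)\to(i,j+1),\qquad(i,j)\to(i+1,j),\qquad(i+1,j)\to(i,j-1).
\]
This is a cylinder tiled by directed triangles. Place a root $r_0$ in the
face bounded by layer $\ell$. Write $(i,j)^+=(i+1,j)$ for $i<\ell$, and
$(\ell,j)^+=r_0$.

List the vertices of the top $p$ layers as $x_1,\dots,x_N$, where $N=np$,
with lower layers first. Between $x_i$ and $x_i^+$ add $k_i\ge1$ pairs of
opposite arcs, drawn so that directions alternate. By
Lemma~\ref{l:known}(ii) we obtain a bitrade. We take $u=x_N$ and $k_N=1$.

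Regard $\det L'$ as a polynomial $F(k_1,\dots,k_N)$. It has degree at most
one in each variable, and its coefficients are non-negative by the
matrix-tree theorem. The variable $k_i$ enters $L'$ as $k_iv_iv_i^T$, where
$v_i=e_{x_i}-e_{x_i^+}$ and $e_{r_0}=0$. The vectors $v_{j+1},\dots,v_N$
generate the same lattice as $e_{x_{j+1}},\dots,e_{x_N}$. Hence:
\begin{quote}
$(*)$\quad the coefficient of $k_{j+1}\cdots k_N$ in $F$ is the principal
minor of $L'$ obtained by deleting $x_{j+1},\dots,x_N$.
\end{quote}

\emph{The content of $F$.} Let $Z$ be the $n\times n$ cyclic shift, and
define
\[
U_0=I,\qquad U_1=2I-Z,\qquad U_{i+1}=(3I-Z)U_i-Z^{-1}U_{i-1}.
\]
Put $\Delta_i=\det U_i$. When all $k_j$ are zero, $L'$ is block tridiagonal
with commuting blocks, and for $i<\ell$ its minor on the first $i$ layers is
$\Delta_i$. By $(*)$, the numbers $\Delta_{\ell-p},\dots,\Delta_{\ell-1}$ are
coefficients of $F$.

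The recurrence for $U_i$ is given by a matrix $T\in\mathrm{GL}_{2n}(\Z)$. By
the Cauchy--Binet formula, $\Delta_i$ is a fixed linear combination of the
entries of the $i$th power of $\bigwedge^nT\in\mathrm{GL}_p(\Z)$. By the
Cayley--Hamilton theorem, $\Delta_0=1$ is then an integer combination of any
$p$ consecutive $\Delta_i$. So $F$ has content $1$.

\emph{The size of $\tau$.} We have $\tau\ge\Delta_{\ell-1}$ and
$\Delta_i=\prod_{\zeta^n=1}|U_i(\zeta)|$, where $U_i(\zeta)$ denotes $U_i$
with $\zeta$ in place of $Z$. Since $|3-\zeta|\ge2$, induction shows that
$|U_{i+1}(\zeta)|\ge|U_i(\zeta)|\ge1$.

Let $\rho(\zeta)$ be the larger modulus of a root of
$y^2-(3-\zeta)y+\zeta^{-1}$. For $\zeta\ne1$ the two roots have moduli
$\rho(\zeta)>1$ and $1/\rho(\zeta)$, so $|U_i(\zeta)|^{1/i}\to\rho(\zeta)$.
Also $U_i(1)=1=\rho(1)$. Thus
\[
\lim_{i\to\infty}\frac{\log\Delta_i}{ni}
=\frac1n\sum_{\zeta^n=1}\log\rho(\zeta).
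\]
The function $\rho$ is continuous. By Jensen's formula, the right side tends
as $n\to\infty$ to the mean of $\log|3-x-y-(xy)^{-1}|$ over $|x|=|y|=1$.
Substitute $x=X^2/Y$ and $y=Y^2/X$, and use
\[
1+X^3+Y^3-3XY=\prod_{\omega^3=1}(1+\omega X+\omega^2Y).
\]
This shows that the mean is $3\log\beta$.

\emph{The choice of the $k_i$.} Fix an integer $K$. Below, $O(1)$ terms may
depend on $n$ and $K$ but not on $\ell$. Suppose that $j<N$ and that
$k_1,\dots,k_{j-1}\in\{1,\dots,K\}$ have been chosen. Write $F=X+k_jY$, where
$X$ and $Y$ are polynomials in $k_{j+1},\dots,k_N$. Bounding $F$ by the
product of the out-degrees shows that their coefficients are at most
$3^{n\ell+O(1)}$.

We claim that $X$ and $Y$ are linearly independent. Let $M$ be $L'$ with
$x_{j+2},\dots,x_N$ deleted and with $k_j=k_{j+1}=0$. The remaining vertices
induce a strongly connected digraph with at least one arc leaving it, so
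$M^{-1}$ exists and has positive entries. Restoring $k_j$ and $k_{j+1}$ only
adds them to two diagonal entries of $M$. By $(*)$, the coefficient of
$k_{j+2}\cdots k_N$ in $F$ is therefore
$c_0+c_1k_j+c_2k_{j+1}+c_3k_jk_{j+1}$, where
\[
c_0c_3-c_1c_2=-(\det M)^2\,M^{-1}(x_j,x_{j+1})\,M^{-1}(x_{j+1},x_j)\ne0.
\]
This proves the claim.

Now choose $k_1,\dots,k_{N-1}$ in turn by Lemma~\ref{l:sieve}. What remains
is a linear polynomial in $k_N$ with leading coefficient $a$ and with value
$\tau$ at $k_N=1$. Its content is $\gcd(\tau,a)$, so
\[
\log\gcd(\tau,a)\le\frac{2Nn\ell\log3}{K}+O(1).
\]
The size of the bitrade is $t_0=3n\ell+O(1)$. The lemma follows on taking
first $n$, then $K$, and then $\ell$ sufficiently large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:lower}]
Take $\G$, $\tau$, $a$ and $t_0$ from Lemma~\ref{l:block}, and put
$b=\tau/\gcd(\tau,a)$. Let $\G_0$ be the spherical bitrade of size $2\tau$
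with white faces $\{r_i,c_j,s_{i+j}\}$ and black faces
$\{r_i,c_j,s_{1-i+j}\}$, for $i\in\{0,1\}$ and $j\in\Z_\tau$. Let $T_0$ be
its black face $\{r_1,c_0,s_0\}$.

For $i=1,\dots,q$, glue a copy of $\G$ into $T_{i-1}$ along $T_\circ$, and
let $T_i$ be the face $T_\bullet$ of that copy. Choose $q$ as large as
possible so that the size $2\tau+q(t_0-1)$ is at most $t-8$. Then
$q\ge t/t_0$ for large $t$. Spherical bitrades of sizes $4$ and $6$ exist,
and gluing them in adds $3$ or $5$ to the size. So we can make the size
exactly $t$ without losing any white face.

Let $\phi$ be an embedding in a finite abelian group $\Gamma$, and let $o_i$
be the order of $\phi(T_i)$. In $\G_0$ we have
$\phi(s_j)-\phi(s_{j+1})=\phi(r_1)-\phi(r_0)=\phi(T_0)$ for every $j$. As
$\phi$ is injective on symbols, $o_0=\tau$. By Lemma~\ref{l:transfer},
$\tau\,\phi(T_i)=a\,\phi(T_{i-1})$.

Let $v$ be the valuation at a prime dividing $b$, so that
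$v(o_0)=v(\tau)>v(a)$. If $v(o_{i-1})>v(a)$, then the order of
$a\,\phi(T_{i-1})$ has positive valuation $v(o_{i-1})-v(a)$. It follows that
\[v(o_i)=v(o_{i-1})-v(a)+v(\tau)=v(o_{i-1})+v(b).\]
By induction $b^q$ divides $o_q$. Hence
$|\Gamma|\ge b^q\ge(\beta-\eps)^t$.
\end{proof}

\section{The main result}\label{s:main}

An arborescence contains no directed cycle. Upper bounds for planar graphs
that exploit short cycles in this way can be found in \cite{BS}. We measure
the effect of cycles by the total weight of closed walks, as in the theory of
Markov loops \cite{LJ}, and then pass to its Legendre transform. The
resulting expression has the form of Kikuchi's cluster approximation
\cite{Ki}, but here it is a rigorous inequality.

\subsection{Circulations}

Let $D$ be a loopless digraph. A \emph{weighting} $P$ assigns a weight
$P_e\ge0$ to each arc so that the weighted adjacency matrix, also written
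$P$, has spectral radius less than $1$. Put
\[
G=(I-P)^{-1},\qquad
\Lambda(P)=-\log\det(I-P)=\sum_{k\ge1}\frac{\operatorname{tr}P^k}{k}.
\]
Thus $G(u,v)$ is the total weight of the walks from $u$ to $v$.

A \emph{circulation} $\nu$ assigns a flow $\nu_e\ge0$ to each arc so that at
each vertex $v$ the inflow and outflow have a common value $\nu(v)$. With the
convention $0\log0=0$, define
\begin{equation}\label{e:Phi}
\Phi(\nu)=\inf_P\Big(\Lambda(P)-\sum_e\nu_e\log P_e\Big).
\end{equation}

\begin{lemma}\label{l:opt}
The infimum is attained by a weighting with the same support as $\nu$. For
this weighting, $P_eG(v,u)=\nu_e$ for each arc $e:u\to v$, and
$G(u,u)=1+\nu(u)$ for each vertex $u$.
\end{lemma}

\begin{proof}
Since $\Lambda$ is increasing, we may assume that $P$ vanishes where $\nu$
does. For a positive function $h$, replacing each $P_e$ by $P_eh(v)/h(u)$
changes neither term in \eqref{e:Phi}. With $h=G\mathbf1$ we have $Ph<h$, so
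we may assume that all weights are less than $1$.

Both terms in \eqref{e:Phi} are now non-negative. Along a minimising
sequence, $\det(I-P)$ and the weights on the support of $\nu$ therefore stay
away from zero. By the Perron--Frobenius theorem a limit point is a
weighting, and it attains the infimum. Differentiating with respect to
$\log P_e$ gives the first identity. The second follows from $G=I+PG$.
\end{proof}

Fix such an optimal weighting. Put $H(u,v)=G(u,v)/G(v,v)$, which is the
weight of the walks from $u$ that stop on first reaching $v$. The walks from
$u$ to $z$ that visit $v$ have weight $H(u,v)G(v,z)$, so
\begin{equation}\label{e:path}
H(u,z)\ge H(u,v)H(v,z).
\end{equation}
For $e:u\to v$ put $Q_e=P_eG(u,u)$. Lemma~\ref{l:opt} says that
\begin{equation}\label{e:back}
Q_eH(v,u)=\nu_e.
\end{equation}
If $z\ne u$ then $(1+\nu(u))H(u,z)=\sum_{e:u\to v}Q_eH(v,z)$. By
\eqref{e:path} and \eqref{e:back}, the term for $e$ is at least
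$\nu_eH(u,z)$. So for any set $J$ of arcs leaving $u$,
\begin{equation}\label{e:step}
\Big(1+\sum_{e\in J}\nu_e\Big)H(u,z)\ge\sum_{e\in J}Q_eH(v_e,z),
\end{equation}
where $v_e$ is the head of $e$.

For an arc $e:u\to v$ and a directed cycle $\gamma$ in the support of $\nu$,
define
\[
a_e=\frac{H(u,v)}{Q_e},\qquad A_e=(1+\nu_e)a_e,\qquad
q_\gamma=\prod_{e\in\gamma}Q_e,\qquad
\mu_\gamma=\prod_{e\in\gamma}\frac{Q_e}{1+\nu_e}.
\]
These four quantities are unchanged if all arcs are reversed. Taking
$J=\{e\}$ and $z=v$ in \eqref{e:step} gives $A_e\ge1$. For $e_0\in\gamma$,
apply \eqref{e:back} to $e_0$ and \eqref{e:path} along the rest of $\gamma$.
This gives
\begin{equation}\label{e:cycle}
\mu_\gamma\prod_{e\in\gamma\setminus\{e_0\}}A_e\le\frac{\nu_{e_0}}{1+\nu_{e_0}}.
\end{equation}
In particular, $\mu_\gamma$ is small whenever some arc of $\gamma$ carries
little flow. To make use of this, put $\sigma(x)=(1+x)\log(1+x)$ and
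\[
\Psi(\nu)=\Phi(\nu)-\sum_v\sigma(\nu(v))+\sum_e\sigma(\nu_e).
\]
Clearly $\Psi(0)=0$.

\begin{lemma}\label{l:add}
Let $\nu^x$ be obtained from a circulation $\nu^0$ by adding flow $x$ around
a directed cycle $\gamma$. Let $\mu_\gamma(x)$ be computed from an optimal
weighting $P^x$ for $\nu^x$. Then, for $m>0$,
\[
\Psi(\nu^m)\ge\Psi(\nu^0)-\int_0^m\log\mu_\gamma(x)\,dx.
\]
\end{lemma}

\begin{proof}
By \eqref{e:Phi}, the function $x\mapsto\Phi(\nu^x)$ is concave on $[0,m]$,
and at each $x>0$ it has the supergradient
\[
-\sum_{e\in\gamma}\log P^x_e
=\sum_{v\in\gamma}\log(1+\nu^x(v))-\sum_{e\in\gamma}\log(1+\nu^x_e)
-\log\mu_\gamma(x).
\]
Concavity also gives $\lim_{x\downarrow0}\Phi(\nu^x)\ge\Phi(\nu^0)$. Now
integrate, noting that $\sigma'(x)=1+\log(1+x)$ and that $\gamma$ has as many
vertices as arcs.
\end{proof}

\subsection{Adjacent triangles}

From now on $m=0.1$. The bound $A_e\ge1$ alone would lead to a base of about
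$1.392$. We improve on it by allowing walks to go round the far side of a
triangle. Define a step function $\theta(x)$ on $(0,m]$ by the second column
of the following table. The other columns are used in the next proof.
\[
\begin{array}{c|c|c|c}
x&\theta&\eta&\Theta(\eta)\text{ exceeds}\\\hline
(0,\,0.025]&1.054&0.0863&0.0543\\
(0.025,\,0.05]&1.047&0.0825&0.0480\\
(0.05,\,0.075]&1.042&0.0791&0.0427\\
(0.075,\,0.1]&1.038&0.0761&0.0385
\end{array}
\]
We have $\int_0^m\log\theta(x)\,dx>\delta$, where $\delta=0.0044$.

\begin{lemma}\label{l:rhombus}
Let $0<x\le m$, and let $f$ and $g$ be directed triangles in the support of
$\nu$ with exactly one common arc $e$. Suppose that $\nu_e=m+x$ and that the
other two arcs of $f$ have flow $2m$. Suppose that one other arc of $g$ has
flow $x$ and that the third has flow at most $m+x$. If
$\mu_g\ge x/\big((1+x)\theta(x)^2\big)$, then $A_e\ge\theta(x)$.
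\end{lemma}

\begin{proof}
List the arcs in cyclic order as $f=(e,e_1,e_2)$ and $g=(e,e_1',e_2')$.
Reversing all arcs if necessary, we may assume that $\nu_{e_2'}=x$. Let $f$
be $u\to v\to z\to u$, where $e$ goes from $u$ to $v$. Put
\[\kappa=q_f/(1+\nu_e),\qquad y_1=\kappa a_{e_1},\qquad y_2=\kappa a_{e_2}.\]

Let $G_f$ and $H_f$ be the restrictions of $G$ and $H$ to $\{u,v,z\}$. Then
$G_f^{-1}=I-P^f$, where $P^f$ records the weights of the non-trivial walks
between these vertices that have no interior vertex among them. Thus
$\det H_f>0$, and $P^f(u,v)\ge P_e$ gives $-H_f^{-1}(u,v)\ge Q_e$. By the
cofactor formula,
\[H(u,v)-H(u,z)H(z,v)\ge Q_e\det H_f.\]
Using \eqref{e:back} for the three backward entries of $H_f$, this reads
\[
a_e-\frac{4m^2}{q_f}\ge1-\nu_ea_e-2m(a_{e_1}+a_{e_2})
+q_fa_ea_{e_1}a_{e_2}+\frac{4m^2\nu_e}{q_f},
\]
which rearranges to $(A_e-1)(\kappa-y_1y_2)\ge(2m-y_1)(2m-y_2)$. Since
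$A_{e_1}\ge1$ we have $\kappa\le(1+2m)y_1$. As $A_e\ge1$, it follows that
\begin{equation}\label{e:gain}
(A_e-1)\,y_1(1+2m-y_2)\ge(2m-y_1)(2m-y_2).
\end{equation}

Next we bound $y_1$ and $y_2$. Apply \eqref{e:step} to $H(v,u)$ with
$J=\{e_1,e_1'\}$ and multiply by $Q_e$, to get
\[\nu_e(1+2m+\nu_{e_1'})\ge q_fa_{e_2}+q_ga_{e_2'}.\]
Put $r=\nu_e/(1+\nu_e)$. Dividing by $1+\nu_e$ and using $A_{e_2'}\ge1$ gives
the first inequality below. The second follows by reversing all arcs.
\[
y_2\le2mr+(r-\mu_g)(1+\nu_{e_1'}),\qquad
y_1\le2mr+(r-\mu_g)(1+\nu_{e_2'}).
\]
Let $\xi=m/(1+m+x)$ and $\lambda=x(1-\theta^{-2})$. Then $2mr=2m-2\xi$, and
the hypothesis on $\mu_g$ says that $r-\mu_g\le(\xi+\lambda)/(1+x)$. Since
$\lambda\le0.1x$ and $\xi\le0.091-0.009x$, this last quantity is at most
$0.091$. Hence
\[2m-y_1\ge\xi-\lambda,\qquad 2m-y_2\ge\xi-\lambda-0.0091.\]
On each interval of the table $\xi-\lambda$ is decreasing, and its value at
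the right endpoint exceeds the listed $\eta$. So \eqref{e:gain} gives
\[
A_e-1\ge\Theta(\eta):=\frac{\eta}{0.2-\eta}\cdot\frac{\eta-0.0091}{0.9909+\eta}.
\]
By the table, $\Theta(\eta)>\theta-1$.
\end{proof}

\subsection{Adding the faces}

We now return to a spherical bitrade of size $t$. Put
$\chi=\sigma(m)-m\log m$. Let $d^*=d$ for $d\ne3$, and let $3^*=0$.

\begin{lemma}\label{l:faces}
Let $\nu$ be the circulation on $D_R$ with flow $2m$ on every arc. Then
\[
\Psi(\nu)\ge\sum_{v\in C\cup S}\big(\chi+\delta-\delta d_v^*\big)-\chi-4\delta.
\]
\end{lemma}

\begin{proof}
There are $t+2-|R|>t/2$ faces and their lengths sum to $2t$, so some face
$f_0$ has length at most $3$. Call two faces \emph{neighbours} if they share
an arc. Order the faces by non-increasing distance from $f_0$ in the dual
graph. Every face other than $f_0$ then has a later neighbour, and so has an
arc that lies in no earlier face.

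Starting from zero, add flow $m$ around each face in this order. The final
circulation is $\nu$. We apply Lemma~\ref{l:add} at each step. The step for
$f_0$ does not decrease $\Psi$, since $\mu_{f_0}<1$ by \eqref{e:cycle}.

Call a face $f\ne f_0$ \em{good}\em\ if $f$ and its last neighbour are both
triangles and that neighbour is not $f_0$. Consider the step for a face
$g\ne f_0$, when flow $x$ has been added around it. Let $j$ be the number of
good faces whose last neighbour is $g$. These faces precede $g$, so $j\le2$.
We claim that
\begin{equation}\label{e:claim}
\mu_g(x)\le\frac{x}{(1+x)\,\theta(x)^j}.
\end{equation}
Let $e_0$ be an arc of $g$ in no earlier face, so that its flow is $x$. If
$j=0$, the claim follows from \eqref{e:cycle}. Suppose that $j>0$ and that
the claim fails. Then Lemma~\ref{l:rhombus} applies to each of the $j$ good
faces. It yields $j$ arcs $e\ne e_0$ of $g$ with $A_e\ge\theta(x)$, and
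\eqref{e:cycle} now gives \eqref{e:claim}, a contradiction.

Since $\int_0^m\log\big((1+x)/x\big)\,dx=\chi$, the step for $g$ increases
$\Psi$ by at least $\chi+j\delta$. In total we gain $\chi$ for each face other
than $f_0$ and $\delta$ for each good face.

It remains to count the faces that are not good. The face $f_0$ and its
neighbours account for at most four. A face $g\ne f_0$ of length $d\ne3$
accounts for itself and for its earlier neighbours, of which there are at
most $d-1$. There are no others.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Choose a root $r_0$ in $D_R$. Put $d'_{r_0}=d_{r_0}+1$, and $d'_u=d_u$ for
$u\ne r_0$. Give each arc leaving $u$ the weight $1/d'_u$. This is a
weighting $P$, because $D_R$ is strongly connected. Multiplying each row $u$
of $I-P$ by $d'_u$ gives the matrix $L$ with $1$ added at position
$(r_0,r_0)$, whose determinant is $\det L'=\tau$. So by \eqref{e:Phi}, with
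$\nu$ as in Lemma~\ref{l:faces},
\[
\log\tau=\sum_{u\in R}\log d'_u-\Lambda(P)
\le\sum_{u\in R}(1+2md_u)\log d'_u-\Phi(\nu).
\]
Replacing $d'_{r_0}$ by $d_{r_0}$ changes the right side by less than $1$.
Define
\[\varphi(d)=(1+2md)\log\frac{d}{1+2md}.\]
Since $\nu(u)=2md_u$, we obtain
\[\log\tau\le1+\sum_{u\in R}\varphi(d_u)+t\,\sigma(2m)-\Psi(\nu).\]

Insert Lemma~\ref{l:faces}, and add the corresponding inequalities for $D_C$
and $D_S$. Each $v\in V$ occurs once as a vertex and twice as a face. Hence
\begin{equation}\label{e:sum}
3\log\tau\le\sum_{v\in V}\big(\varphi(d_v)+2\delta d_v^*\big)
+3t\,\sigma(2m)-2t(\chi+\delta)+O(1),
\end{equation}
with an absolute implied constant.

The function $\varphi$ is concave, as $\varphi''(d)=-1/\big(d^2(1+2md)\big)$.
To five decimal places,
\[\varphi(2)=0.49934,\qquad\varphi(3)=1.00577,\qquad\varphi(4)=1.43731.\]
We claim that, for every integer $d\ge2$,
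\[\varphi(d)+2\delta d^*\le\varphi(3)+0.48\,(d-3).\]
For $d\le4$ this follows from the values above. From $d=4$ onwards, each
increment of the left side is at most $\varphi(4)-\varphi(3)+2\delta<0.48$.

Now $|V|=t+2$ and $\sum_v(d_v-3)=-6$. Also $3\sigma(2m)<0.65636$ and
$\chi>0.33509$. Therefore \eqref{e:sum} gives
\[
3\log\tau\le(1.00578+0.65636-0.67018-0.0088)\,t+O(1)=0.98316\,t+O(1).
\]
Since $3\log1.388>0.9835$, there is an absolute constant $c$ such that
$\tau\le c\cdot1.388^{\,t}$ for every spherical bitrade.

Finally, glue together $k$ copies of the given bitrade. By
Lemma~\ref{l:glue}, $\tau^k\le c\cdot1.388^{\,k(t-1)+1}$. Taking $k$th roots
and letting $k\to\infty$ gives $\tau\le1.388^{\,t-1}$. As $W$ embeds in $\A$,
the proof is complete.
\end{proof}

\section{Closing remarks}

Let $e_t$ be the least integer such that every spherical latin trade of size
$t$ embeds in an abelian group of order at most $e_t$. Theorems~\ref{t:lower}
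and~\ref{t:main} show that
\[
1.38135<\liminf_{t\to\infty}e_t^{1/t}\le\limsup_{t\to\infty}e_t^{1/t}\le1.388.
\]
The canonical groups of a trade and its mate are isomorphic \cite{BM}, so
one group of order at most $1.388^{\,t-1}$ serves for both. Several questions
remain.

\begin{itemize}
\item[Q1] Does $e_t^{1/t}$ tend to $\beta$? This would say that the
triangular lattice is asymptotically extremal. It resembles Kenyon's
conjecture on spanning trees of planar graphs (see \cite{CK}). Our argument
examines only faces and pairs of adjacent faces, and we expect that a sharp
bound will need closed walks of all lengths.

\item[Q2] Do the largest minimal embedding and the largest canonical group
grow at the same rate? The lower bound $(27/2)^{1/8}$ stated in \cite{McC}
for canonical groups, which we have not verified, is slightly larger than
$\beta$. It would rule out positive answers to both Q1 and Q2.

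\item[Q3] Does Theorem~\ref{t:lower} remain true if non-abelian groups are
allowed?
\end{itemize}

\begin{thebibliography}{99}

\bibitem{BM} S.~R. Blackburn and T.~A. McCourt, Triangulations of the sphere,
bitrades and abelian groups, \emph{Combinatorica} 34 (2014), 527--546.

\bibitem{BS} K. Buchin and A. Schulz, On the number of spanning trees a
planar graph can have, \emph{Proc.\ 18th ESA}, Springer, 2010, 110--121.

\bibitem{CL} N.~J. Cavenagh and P. Lison\v ek, Planar Eulerian triangulations
are equivalent to spherical latin bitrades, \emph{J. Combin.\ Theory Ser.~A}
115 (2008), 193--197.

\bibitem{CW} N.~J. Cavenagh and I.~M. Wanless, Latin trades in groups defined
on planar triangulations, \emph{J. Algebraic Combin.} 30 (2009), 323--347.

\bibitem{CK} A. Champanerkar and I. Kofman, Geometric bounds for spanning
tree entropy of planar lattice graphs, arXiv:2505.05688.

\bibitem{DHK} A. Dr\'apal, C. H\"am\"al\"ainen and V. Kala, Latin bitrades,
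dissections of equilateral triangles, and abelian groups,
\emph{J. Combin.\ Des.} 18 (2010), 1--24.

\bibitem{DK} A. Dr\'apal and T. Kepka, On a distance of groups and latin
squares, \emph{Comment.\ Math.\ Univ.\ Carolin.} 30 (1989), 621--626.

\bibitem{GW} T. Grubman and I.~M. Wanless, Growth rate of canonical and
minimal group embeddings of spherical latin trades,
\emph{J. Combin.\ Theory Ser.~A} 123 (2014), 57--72.

\bibitem{Ki} R. Kikuchi, A theory of cooperative phenomena,
\emph{Phys.\ Rev.} 81 (1951), 988--1003.

\bibitem{LJ} Y. Le Jan, \emph{Markov Paths, Loops and Fields}, Lecture Notes
in Math.\ 2026, Springer, 2011.

\bibitem{McC} T.~A. McCourt, Growth rates of groups associated with face
2-coloured triangulations and directed Eulerian digraphs on the sphere,
\emph{Electron.\ J. Combin.} 23(1) (2016), P1.51.

\bibitem{Sm} C.~J. Smyth, On measures of polynomials in several variables,
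\emph{Bull.\ Austral.\ Math.\ Soc.} 23 (1981), 49--63.

\bibitem{Tu} W.~T. Tutte, The dissection of equilateral triangles into
equilateral triangles, \emph{Proc.\ Cambridge Philos.\ Soc.} 44 (1948),
463--482.

\end{thebibliography}

\end{document}
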